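\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{MnSymbol}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\FFF}{\operatorname{F}}
\newcommand{\FP}{\operatorname{FP}}
\newcommand{\tor}{\operatorname{Tor}}
\newcommand{\ext}{\operatorname{Ext}}
\newcommand{\dep}{\operatorname{dep}}
\newcommand{\last}{\operatorname{last}}
\newcommand{\gw}{\nwsebipropto}
\newcommand{\hf}{{\scriptstyle\mathbf H}\mathfrak F}
\newcommand{\wh}{\widehat}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Finiteness conditions for graph-wreath products\\ with arbitrary vertex groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine exactly when a graph-wreath product is of type $\FFF_n$, and when it is of type $\FP_n$ over a commutative ring. The sufficient conditions of Kropholler and Martino are shown to be necessary for every non-trivial vertex group, finite groups included, and their conjecture on type $\FP_n$ is proved. The necessity is new even for permutational wreath products. We extend the criteria to all actions on graph products that permute the vertex groups, and we compute the homological $\Sigma$-invariants of graph-wreath products over any field.
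\end{abstract}

\section{Introduction}

From a group $A$ and an action of a group $H$ on a graph $\Gamma$, Kropholler and Martino \cite{KM} built the \emph{graph-wreath product} $A\gw_\Gamma H$. They found three conditions which together make it of type $\FFF_n$, and showed that these are necessary if $A$ has infinite abelianization. They left open the problem of finding a criterion valid for all $A$. Our Theorem A solves this problem: the same conditions are necessary for every non-trivial $A$. Theorem B is the criterion for type $\FP_n$ over an arbitrary commutative ring. It proves a conjecture of \cite{KM} together with its converse. Both results are deduced from Theorem C, in which the vertex groups may differ from one another and may be acted on by the vertex stabilizers. In Theorem D we apply the method to the Bieri--Neumann--Strebel--Renz invariants.

\subsection{Immediate Applications}
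The following consequences are explained in the final section.
\begin{itemize}
\item The groups $(\Z/2\Z)\wreath_\Omega H$ and $\Z\wreath_\Omega H$ satisfy exactly the same conditions $\FFF_n$ and $\FP_n$. The same is true of the extensions by $H$ of the right-angled Coxeter and Artin groups on any $H$-graph.
\item If $H$ lies in Kropholler's class $\hf$, $\Omega$ is infinite and $A\ne1$, then $A\wreath_\Omega H$ is not of type $\FP_\infty$, even over $\Q$.
\item Over a field, the $\Sigma$-invariants of $A\wreath_\Omega H$ can be read off, in all dimensions, from those of $A$ and of the stabilizers of finite subsets of $\Omega$.
\end{itemize}

\subsection{Historical remarks}
Finitely presented wreath products were characterized by Baumslag \cite{Baumslag} in the standard case and by Cornulier \cite{Cornulier} in the permutational case. Bartholdi, Cornulier and Kochloukova \cite{BCK} settled type $\FP_2$ for permutational wreath products, and also types $\FP_n$ and $\FFF_n$ when $A$ has infinite abelianization. Graph-wreath products came next \cite{KM}. The strongest earlier results known to us are in the appendix of Fournier-Facio, Kropholler, Lyman and Zaremsky \cite{FKLZ}. By means of quasi-retractions they weakened the hypothesis in the criteria of \cite{BCK} and \cite{KM} to the requirement that $A$ be infinite. This left the case of finite $A$, as well as the homological version for general graphs, which is conjectured again in \cite{FKLZ}.

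These proofs of necessity all reduce to the case $A=\Z$. There one passes to coinvariants of the base group, which kills the differentials of a Koszul complex. We keep the inductive scheme of \cite{BCK} but make no such reduction. We use a resolution with one summand for each clique $\sigma$, and on that summand we kill only the vertex groups \emph{outside} $\sigma$. This still annihilates the differential, and it retains what is needed about the stabilizer of $\sigma$, whatever $A$ may be. Retractions onto cliques occur in a topological form in the proof of \cite[Theorem B]{KM}. Our resolution is a relative of the constructions of Cohen \cite{Cohen} and Davis \cite{Davis}, and the proof of its exactness resembles the use of adapted bases for Coxeter group rings in \cite{DDJO}.

\subsection{Finiteness conditions}
Throughout, $n\ge1$ and $R$ is a non-zero commutative ring. Modules are left modules unless we say otherwise, and $\otimes$ means $\otimes_R$. A module is of \emph{type $\FP_m$} if it has a projective resolution that is finitely generated in degrees at most $m$. A group $G$ is of \emph{type $\FP_n(R)$} if the trivial $RG$-module $R$ is of type $\FP_n$. Type $\FFF_1$ is the same as type $\FP_1(\Z)$. For $n\ge2$, a group is of type $\FFF_n$ if and only if it is finitely presented and of type $\FP_n(\Z)$. The facts below are standard; see \cite[\S\S1--2]{Bieri} and \cite[Chapter VIII]{Brown}. Part (iii) is the Bieri--Eckmann criterion \cite[Theorem 1.3]{Bieri}.

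\subsection{Lemma}\label{standard}
{\itshape
\begin{enumerate}
\item Let $0\to M'\to M\to M''\to0$ be exact, with $M$ of type $\FP_m$ and $m\ge1$. Then $M''$ is of type $\FP_m$ if and only if $M'$ is of type $\FP_{m-1}$.
\item Induction from a subgroup, and restriction to a subgroup of finite index, both preserve and reflect type $\FP_m$.
\item A module $M$ is of type $\FP_m$ if and only if $\varinjlim\ext^j(M,W_i)=0$ for all $j\le m$ and all direct systems $(W_i)$ with $\varinjlim W_i=0$.
\end{enumerate}}

We use (iii) as follows. Suppose that a functor $\Phi$ commutes with direct limits and that $\ext^*_{RK}(M,W)$ is, naturally in $W$, a retract of $\ext^*_{RG}(M',\Phi W)$. Then type $\FP_m$ passes from $M'$ to $M$.

\subsection{Cliques and graph products}\label{normalform}
Let $\Gamma$ be a simple graph with vertex set $V$. A \emph{$k$-clique} is a set of $k$ pairwise adjacent vertices; we allow $k=0$. The \emph{graph product} $B$ of a family of groups $(A_v)_{v\in V}$ is their free product, subject to the relations $[A_v,A_w]=1$ for adjacent $v$ and $w$.

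Consider words $a_1\cdots a_m$ whose \emph{syllables} $a_i$ are non-trivial elements of vertex groups. A \emph{shuffle} interchanges two consecutive syllables that belong to adjacent vertices. A word is \emph{reduced} if no sequence of shuffles brings two syllables of the same vertex group next to each other. Green's normal form theorem \cite{Green} says that every element of $B$ is represented by a reduced word, that this word is unique up to shuffles, and that it has the least possible number of syllables.

\section{Twisted graph-wreath products and statement of results}

\subsection{Definition}
Let $H$ act on a non-empty simple graph $\Gamma$, possibly inverting edges. Let $B$ be the graph product of non-trivial groups $A_v$. Suppose that $H$ acts on $B$ by automorphisms in such a way that $hA_vh^{-1}=A_{hv}$. We call $G=B\rtimes H$ a \emph{twisted graph-wreath product}. If all the $A_v$ are copies of one group $A$, which $H$ simply permutes, then $G$ is the graph-wreath product $A\gw_\Gamma H$. If in addition $\Gamma$ is the complete graph on $\Omega$, then $G$ is the restricted wreath product $A\wreath_\Omega H$.

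\subsection{Main results}
For a clique $\sigma$, let $H_\sigma$ and $P_\sigma$ be its setwise and pointwise stabilizers in $H$, and put
$$A_\sigma=\prod_{v\in\sigma}A_v,\qquad G_\sigma=A_\sigma\rtimes H_\sigma,\qquad N_\sigma=B\rtimes H_\sigma .$$
Killing the groups $A_v$ with $v\notin\sigma$ defines a retraction $\rho_\sigma\colon N_\sigma\to G_\sigma$. Let $I_v$ be the augmentation ideal of $RA_v$, and let
$$I_\sigma=\bigotimes_{v\in\sigma}I_v\ \subseteq\ RA_\sigma .$$
This is a non-zero free $R$-module. It is an $RG_\sigma$-module, with $A_\sigma$ acting by left multiplication and $H_\sigma$ by conjugation. In particular $G_\emptyset=H$ and $I_\emptyset=R$.

As in \cite{KM}, $L$ denotes the flag complex of $\Gamma$ and $\Delta_p$ its set of $p$-simplices, that is, of $(p+1)$-cliques. By Lemma \ref{standard}(ii), the permutation module $R\Delta_p$ is of type $\FP_m$ over $RH$ precisely when there are finitely many orbits of $(p+1)$-cliques and their stabilizers are of type $\FP_m(R)$.

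\subsection{Theorem A}
{\itshape Let $A$ be any non-trivial group. Then $A\gw_\Gamma H$ is of type $\FFF_n$ if and only if
\begin{enumerate}
\item $H$ is of type $\FFF_n$;
\item $A$ is of type $\FFF_n$;
\item $\Z\Delta_p$ is of type $\FP_{n-1-p}$ over $\Z H$ for $0\le p\le n-1$.
\end{enumerate}}

\subsection{Theorem B}
{\itshape Let $A$ be any non-trivial group. Then $A\gw_\Gamma H$ is of type $\FP_n(R)$ if and only if
\begin{enumerate}
\item $H$ is of type $\FP_n(R)$;
\item $A$ is of type $\FP_n(R)$;
\item $R\Delta_p$ is of type $\FP_{n-1-p}$ over $RH$ for $0\le p\le n-1$.
\end{enumerate}}

It was suggested in \cite{KM} that, for some $A$ with finite abelianization, it might be enough to impose (iii) over certain finite fields. Theorems A and B show that this never happens.

For the twisted case we need one more term. A group on which $K$ acts is \emph{finitely presented as a $K$-group} if it is equivariantly the quotient of the free group on a $K$-set $K\times S$, with $S$ finite, by the normal closure of finitely many $K$-orbits. The two parts of the next theorem together decide type $\FFF_n$ for every $n$.

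\subsection{Theorem C}
{\itshape Let $G$ be a twisted graph-wreath product.
\begin{enumerate}
\item $G$ is of type $\FP_n(R)$ if and only if, for $0\le k\le n$, there are finitely many $H$-orbits of $k$-cliques and $I_\sigma$ is of type $\FP_{n-k}$ over $RG_\sigma$ for every $k$-clique $\sigma$.
\item $G$ is finitely presented if and only if the following hold:
\begin{enumerate}
\item $H$ is finitely presented and has finitely many orbits of vertices and edges;
\item each $A_v$ is finitely presented as an $H_v$-group;
\item for each edge $e=\{v,w\}$, the kernel of $A_v*A_w\to A_v\times A_w$ is the normal closure of finitely many $H_e$-orbits.
\end{enumerate}
\end{enumerate}}

\subsection{Novikov rings and living vertices}
Let $\chi\colon K\to\mathbb R$ be a homomorphism. The \emph{Novikov ring} $\wh K$ consists of the formal sums $\sum r_gg$, with $r_g\in R$, whose support meets each set $\{\chi\le c\}$ in a finite set. If $\chi=0$ it is just $RK$. For a non-negative chain complex $M$ of $RK$-modules, define the \emph{depth}
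$$\dep(K,M)=\inf\{i:\tor_i^{RK}(\wh K,M)\ne0\}\in\{0,1,\dots,\infty\}.$$
Here $\tor$ is computed from a free resolution of the complex $M$. Subgroups always carry the restriction of $\chi$.

If $K$ is of type $\FP_n(R)$, the invariant $\Sigma^n(K;R)$ of Bieri and Renz \cite{BR} consists of the $\chi\ne0$ for which $R$ is of type $\FP_n$ over the monoid ring of $\{\chi\ge0\}$. Sikorav's criterion, in the form given in \cite[Theorem 5.3]{Fisher}, says that a non-zero $\chi$ lies in $\Sigma^n(K;R)$ if and only if $\dep(K,R)>n$.

Now let $\chi$ be defined on $G=A\gw_\Gamma H$. Call a vertex $v$ \emph{living} if $\chi(A_v)\neq0$, and \emph{dead} otherwise. For a clique $\sigma$, write $\sigma_+$ and $\sigma_0$ for its living and dead parts. Consider the full subcomplex of $L$ on the living vertices adjacent to every vertex of $\sigma$. Let $S_\sigma$ be its augmented oriented chain complex over $R$, graded so that $j$-cliques have degree $j$. The group $H_\sigma$ acts on $S_\sigma$, and we let $A_\sigma$ act trivially.

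\subsection{Theorem D}
{\itshape Let $G=A\gw_\Gamma H$ with $A\ne1$, and let $\chi\colon G\to\mathbb R$ be a homomorphism. Then
$$\dep(G,R)=\min_\sigma\big(|\sigma_0|+\dep(A_{\sigma_+}\times P_\sigma,S_\sigma)\big),$$
where $\sigma$ runs over all cliques. If $R$ is a field, $G$ is of type $\FP_n(R)$ and $\chi\ne0$, then $\chi\in\Sigma^n(G;R)$ if and only if every clique $\sigma$ satisfies
\begin{equation}\label{sigma}
|\sigma_0|+\sum_{v\in\sigma_+}\dep(A_v,R)+\dep(P_\sigma,S_\sigma)>n .
\end{equation}}

\section{A resolution and the proof of Theorem C}

In this section $G=B\rtimes H$ is a twisted graph-wreath product. It acts on $RB$ by $(bh)\cdot x=b\,hxh^{-1}$. For a clique $\sigma$, let $J_\sigma$ be the left ideal $RB\cdot I_\sigma\cong RB\otimes_{RA_\sigma}I_\sigma$. Then $h\cdot J_\sigma=J_{h\sigma}$, and $J_\tau\subseteq J_\sigma$ whenever $\sigma\subseteq\tau$.

For $b\in B$ with reduced word $a_1\cdots a_m$, put
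$$e_b=(a_1-1)\cdots(a_m-1),\qquad e_1=1.$$
Shuffles do not change this product, so it depends only on $b$. Let $\last(b)$ be the set of vertices $v$ such that some reduced word for $b$ ends in a syllable from $A_v$. Equivalently, in any reduced word for $b$, some syllable from $A_v$ is followed only by syllables at vertices adjacent to $v$. Thus $\last(b)$ is a clique, and the corresponding syllables can be shuffled to the end simultaneously, in any order. This clique is empty only when $b=1$.

\subsection{Lemma}\label{basis}
{\itshape The elements $e_b$ form an $R$-basis of $RB$. Those with $\sigma\subseteq\last(b)$ form a basis of $J_\sigma$.}

\begin{proof}
The difference $e_b-b$ is a combination of group elements with fewer syllables than $b$, which gives the first statement. If $\sigma\subseteq\last(b)$, then shuffling the relevant syllables to the end shows that $e_b\in J_\sigma$.

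For the converse we have $J_\sigma\subseteq\bigcap_{v\in\sigma}J_v$. So it suffices to show that, for $1\ne a\in A_v$, each $e_b(a-1)$ is a combination of elements $e_c$ with $v\in\last(c)$. If $v\notin\last(b)$, then appending $a$ to a reduced word for $b$ gives a reduced word, so $e_b(a-1)=e_{ba}$ and $v\in\last(ba)$. Otherwise $b=b'a'$ with $a'\in A_v$ and $v\notin\last(b')$. Then
$$e_b(a-1)=e_{b'}\big((a'a-1)-(a'-1)-(a-1)\big),$$
and the previous case applies to each non-zero term.
\end{proof}

For a clique $\sigma=\{v_1,\dots,v_k\}$, let $O_\sigma$ be the $R$-span of $v_1\wedge\dots\wedge v_k$ in the exterior algebra on $V$. This algebra has the usual simplicial boundary operator $\partial$, and $G$ acts on it through $H$. Define
$$C_k=\bigoplus_{|\sigma|=k}J_\sigma\otimes O_\sigma ,$$
with differential induced by $\partial$ and the inclusions between the $J_\sigma$.

\subsection{Proposition}\label{resolution}
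{\itshape The sequence $\dots\to C_1\to C_0\to R\to0$ is an exact sequence of $RG$-modules. Moreover
$$C_k\cong\bigoplus_\sigma RG\otimes_{RG_\sigma}(I_\sigma\otimes O_\sigma),$$
where $\sigma$ runs over representatives of the $H$-orbits of $k$-cliques.}

\begin{proof}
The differential is plainly equivariant. By Lemma \ref{basis}, as a complex of $R$-modules, $C$ is the direct sum over $b\in B$ of the augmented chain complexes of the simplices with vertex sets $\last(b)$. These are exact for $b\ne1$. The remaining summand is $Re_1$ in degree $0$, which the augmentation of $C_0=RB$ maps isomorphically to $R$.

The group $G$ permutes the summands of $C_k$, and $N_\sigma$ is the stabilizer of $J_\sigma\otimes O_\sigma$. Since $N_\sigma/G_\sigma=B/A_\sigma$, this summand is the $RN_\sigma$-module induced from $I_\sigma\otimes O_\sigma$.
\end{proof}

The next lemma is an algebraic counterpart of Alonso's theorem \cite{Alonso} that finiteness conditions pass to quasi-retracts.

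\subsection{Lemma}\label{retract}
{\itshape Let $K\le N\le G$ be any groups with a retraction $\rho\colon N\to K$. Let $I$ be an $RK$-module, regarded as an $RN$-module through $\rho$, and let $M$ be an $RG$-module. Suppose that there are a $K$-map $\alpha\colon I\to M$ and a $G$-map $\beta\colon M\to RG\otimes_{RN}I$ with $\beta\alpha(x)=1\otimes x$. If $M$ is of type $\FP_m$ over $RG$, then $I$ is of type $\FP_m$ over $RK$.}

\begin{proof}
For an $RK$-module $W$, put $\Phi W=RG\otimes_{RN}W$, with $N$ acting through $\rho$. The functor $\Phi$ is exact and commutes with direct limits. The $K$-map $\iota_W\colon W\to\Phi W$, $w\mapsto1\otimes w$, is natural. It has a natural left inverse $p_W$, which is the $K$-map killing $g\otimes W$ for all $g\notin N$. Consider
\begin{multline*}
\ext^j_{RK}(I,W)\xrightarrow{\ \Phi\ }\ext^j_{RG}(\Phi I,\Phi W)\xrightarrow{\ \beta^*\ }\ext^j_{RG}(M,\Phi W)\\
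\xrightarrow{\ \alpha^*\circ\,\mathrm{res}\ }\ext^j_{RK}(I,\Phi W)\xrightarrow{\ p_W\ }\ext^j_{RK}(I,W).
\end{multline*}
In terms of Yoneda products, the composite sends $\xi$ to $p_W\circ\Phi(\xi)\circ\iota_I$. By naturality of $\iota$ this equals $p_W\circ\iota_W\circ\xi=\xi$. Now apply Lemma \ref{standard}(iii).
\end{proof}

\subsection{Proof of Theorem C(i)}
The action of $G_\sigma$ on $O_\sigma$ is trivial on a subgroup of index at most $2$. So by Proposition \ref{resolution} and Lemma \ref{standard}(ii), the conditions of the theorem say exactly that $C_k$ is of type $\FP_{n-k}$ for $0\le k\le n$. Put $Y_k=C_k/\partial C_{k+1}$. Then $Y_0=R$, and there are exact sequences
\begin{equation}\label{ses}
0\to Y_{k+1}\to C_k\to Y_k\to0 .
\end{equation}
If the conditions hold, then $Y_n$ is finitely generated. Descending induction with Lemma \ref{standard}(i) shows that each $Y_k$ is of type $\FP_{n-k}$. Hence $G$ is of type $\FP_n(R)$.

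For the converse we prove the following claim.
\begin{itemize}
\item[$(\dagger)$] If $Y_k$ is of type $\FP_m$, where $m\ge0$, then so is $C_k$.
\end{itemize}
Granted this, suppose that $Y_0$ is of type $\FP_n$. Applying $(\dagger)$ and \eqref{ses} alternately, we find that $Y_k$ and $C_k$ are of type $\FP_{n-k}$ for $k=0,1,\dots,n$, as required.

To prove $(\dagger)$, let
$$D_k=\bigoplus_{|\sigma|=k}I_\sigma\otimes O_\sigma .$$
Here $H$ acts by conjugation on the first factors and in the usual way on the second, while $b\in B$ acts on the summand indexed by $\sigma$ as left multiplication by $\rho_\sigma(b)$. Since $\rho_{h\sigma}(hbh^{-1})=h\rho_\sigma(b)h^{-1}$, this makes $D_k$ an $RG$-module. For the same reason, the surjection
$$\varphi\colon C_k\to D_k,\qquad\varphi(x\otimes\omega)=\rho_\sigma(x)\otimes\omega\quad(x\in J_\sigma,\ \omega\in O_\sigma),$$
is a $G$-map. If $\tau=\sigma\cup\{v\}$ is a $(k+1)$-clique, then $J_\tau\subseteq RB\cdot I_v$ and $\rho_\sigma(I_v)=0$. Therefore $\varphi\partial=0$, and $\varphi$ factors through $Y_k$.

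It follows that $D_k$ is finitely generated. Each orbit of $k$-cliques contributes a non-zero direct summand to $D_k$, so there are finitely many orbits. The summand belonging to the orbit of $\sigma$ is $RG\otimes_{RN_\sigma}(I_\sigma\otimes O_\sigma)$, with $N_\sigma$ acting through $\rho_\sigma$. Let $\beta$ be the map from $Y_k$ to this summand induced by $\varphi$. Let $\alpha$ be the $G_\sigma$-map $I_\sigma\otimes O_\sigma\subseteq C_k\to Y_k$. Since $\rho_\sigma$ is the identity on $I_\sigma$, we have $\beta\alpha(x)=1\otimes x$. By Lemma \ref{retract}, $I_\sigma\otimes O_\sigma$ is of type $\FP_m$ over $RG_\sigma$. Proposition \ref{resolution} now gives $(\dagger)$. \qed

\subsection{Proof of Theorem C(ii)}
The argument follows the lines of \cite{Cornulier}. For each $v$ in a set of representatives of the vertex orbits, choose a set $S_v$ and a map $S_v\to A_v$ whose image generates $A_v$ as an $H_v$-group. Let $S$ be the disjoint union of the $S_v$, and let $F$ be the free group on $H\times S$. Then $F\rtimes H$ is the free product of $H$ and the free group on $S$.

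For $u$ in the orbit of $v$, let $F_u$ be generated by the pairs $(h,s)$ with $s\in S_v$ and $hv=u$. Then $F$ is the free product of the $F_u$. The rule $(h,s)\mapsto hsh^{-1}$ defines an equivariant surjection $F\to B$ taking $F_u$ onto $A_u$. Its kernel $U$ is the normal closure of relators of two kinds:
\begin{itemize}
\item those \emph{at a vertex} $u$, namely the elements of $U_u=\ker(F_u\to A_u)$;
\item those \emph{at an edge} $\{u,w\}$, namely the commutators of an element of $F_u$ with an element of $F_w$.
\end{itemize}

Suppose that (a), (b) and (c) hold, and take the $S_v$ from the presentations in (b). Then $F\rtimes H$ is finitely presented. Also $U$ is normally generated in $F\rtimes H$ by finitely many elements for each orbit of vertices, by (b), and finitely many for each orbit of edges, by (c). So $G$ is finitely presented.

Conversely, let $G$ be finitely presented. Its retract $H$ is finitely presented, and part (i), with $n=2$ and $R=\Z$, supplies the rest of (a). Part (i) also shows that $I_v$ is generated over $\Z G_v$ by finitely many elements $a-1$. The $H_v$-conjugates of these elements $a$ generate a subgroup $A'$ with $\Z[A_v/A']=\Z A_v/I_v=\Z$, so $A'=A_v$. We may therefore take $S$ finite.

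Now $F\rtimes H$ is finitely generated and $G$ is finitely presented. Hence $U$ is the normal closure in $F$ of the $H$-translates of finitely many of the relators above. The translates located at a given vertex $v$ fall into finitely many $H_v$-orbits, and those at a given edge $e$ fall into finitely many $H_e$-orbits. The retraction $F\to F_v$ maps $U$ onto $U_v$ and kills every relator not at $v$. This proves (b). For $e=\{v,w\}$, the natural surjection $F\to A_v*A_w$ maps $U$ onto the kernel of $A_v*A_w\to A_v\times A_w$ and kills every relator not at $e$. This proves (c). \qed

\section{The proofs of Theorems A and B}

\subsection{Lemma}\label{product}
{\itshape Let $K$ and $P$ be groups, and let $M$ be a non-zero $RK$-module that is free over $R$. Let $P$ act trivially on $M$. Then $M$ is of type $\FP_m$ over $R[K\times P]$ if and only if $M$ is of type $\FP_m$ over $RK$ and $P$ is of type $\FP_m(R)$.}

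\begin{proof}
For sufficiency, take the tensor product of free resolutions of $M$ over $RK$ and of $R$ over $RP$. Both are split over $R$, so their product resolves $M$.

For necessity we use Lemma \ref{standard}(iii) twice. First, inflation followed by restriction shows that $\ext^*_{RK}(M,W)$ is a natural retract of $\ext^*_{R[K\times P]}(M,W)$. Secondly, choose $x\in M$ and an $R$-linear map $\lambda\colon M\to R$ with $\lambda(x)=1$. For an $RP$-module $W$, consider
$$\ext^*_{RP}(R,W)\to\ext^*_{R[K\times P]}(M,M\otimes W)\to\ext^*_{RP}(R,M\otimes W)\to\ext^*_{RP}(R,W).$$
The first map comes from the exact functor $M\otimes-$. The second is restriction to $P$ followed by pullback along $r\mapsto rx$. The third is induced by $\lambda\otimes1$. The composite is the identity.
\end{proof}

\subsection{Proof of Theorem B}
Let $I$ be the augmentation ideal of $RA$. For a $k$-clique $\sigma$, the subgroup $A^k\times P_\sigma$ has finite index in $G_\sigma$, and $P_\sigma$ acts trivially on $I_\sigma=I^{\otimes k}$. By Lemma \ref{product}, $I_\sigma$ is of type $\FP_{n-k}$ over $RG_\sigma$ if and only if
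$$P_\sigma\text{ is of type }\FP_{n-k}(R)\qquad\text{and}\qquad I^{\otimes k}\text{ is of type }\FP_{n-k}\text{ over }R[A^k].$$
The second condition is vacuous for $k=0$. For $k=1$, a case which occurs because $\Gamma$ is non-empty, it says that $A$ is of type $\FP_n(R)$. This implies the second condition for all $k\ge2$, by taking tensor powers of a resolution of $I$. The first condition for $k=0$ is (i). For $1\le k\le n$, together with finiteness of the number of orbits, it is (iii). The theorem now follows from Theorem C(i). \qed

\subsection{Proof of Theorem A}
For $n=1$ this is Theorem B with $R=\Z$. Let $n\ge2$. In view of Theorem B we may assume (iii), and it remains to show that $G$ is finitely presented if and only if $A$ and $H$ are. By (iii), there are finitely many orbits of vertices and edges, and each $H_v$ is finitely generated. Note that $H_v$ acts trivially on $A_v$.

If $G$ is finitely presented, then so is $H$. Identifying $(h,s)$ with $(1,s)$ in a presentation provided by Theorem C(ii)(b) gives a finite presentation of $A$.

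Conversely, let $H$ be finitely presented and let $A$ have a finite presentation with generating set $S$. The relators of $A$, together with the relations $(h,s)=(1,s)$ for $s\in S$ and $h$ in a finite generating set of $H_v$, present $A_v$ as an $H_v$-group. This gives (b). The commutators of generators give (c). Hence $G$ is finitely presented. \qed

\section{Novikov homology and the proof of Theorem D}

All complexes in this section are non-negative. When $d=\dep(K,M)$ is finite, we call the $\wh K$-module $\tor_d^{RK}(\wh K,M)$ the \emph{leading module} of $(K,M)$. If $u\in\wh K$ is supported on $\{\chi>0\}$, then $1-u$ is a unit. Hence $g-1$ is a unit whenever $\chi(g)\ne0$. In particular $\dep(A_v,R)\ge1$ for living $v$. Part (iv) of the next lemma extends the product formula of Bieri and Geoghegan \cite{BG} to complexes.

\subsection{Lemma}\label{depth}
{\itshape
\begin{enumerate}
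\item For $K\le K'$, the natural map
$$\tor^{RK}_*(\wh K,M)\to\tor_*^{RK'}(\wh{K'},RK'\otimes_{RK}M)$$
is injective, and induction preserves depth. If the index is finite, then $\tor_*^{RK'}(\wh{K'},-)\cong\tor_*^{RK}(\wh K,-)$ on $RK'$-complexes.
\item Let $K=K_1\times K_2$, and let $M_i$ be a complex of $R$-free $RK_i$-modules of depth $d_i$. Then $\dep(K,M_1\otimes M_2)\ge d_1+d_2$.
\item Equality holds in (ii) if $\chi(K_1)=0$ and $M_1$ is a non-zero module placed in degree $0$.
\item Equality holds in (ii) if $R$ is a field, the $d_i$ are finite and both leading modules are finitely generated. The leading module of the product is then finitely generated.
\end{enumerate}}

\begin{proof}
Let $\mathbf P$ be a free resolution of $M$. The complex $\wh{\mathbf P}=\wh K\otimes_{RK}\mathbf P$ consists of free $\wh K$-modules and is exact below degree $d=\dep(K,M)$. It is therefore homotopy equivalent to a complex of projectives concentrated in degrees at least $d$, and it is contractible if $d=\infty$.

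(i) The target is $\tor_*^{RK}(\wh{K'},M)$, the homology of $\wh{K'}\otimes_{\wh K}\wh{\mathbf P}$. It vanishes below degree $d$. Restricting formal sums to $K$ splits the inclusion $\wh K\subseteq\wh{K'}$ of right $RK$-modules, which gives injectivity. For finite index, use $\wh{K'}=\wh K\otimes_{RK}RK'$.

(ii) The subrings $\wh K_1$ and $\wh K_2$ of $\wh K$ commute with each other. The groups in question are the homology of $\wh K\otimes_{\wh K_1\otimes\wh K_2}(\wh{\mathbf P}_1\otimes\wh{\mathbf P}_2)$, so they vanish below degree $d_1+d_2$. If this number is finite and $W_1,W_2$ are the leading modules, then by right exactness the homology in that degree is
$$W=\wh K\otimes_{\wh K_1\otimes\wh K_2}(W_1\otimes W_2).$$
For (iii) and (iv) we must show that $W\ne0$.

(iii) Here $d_1=0$, $\wh K_1=RK_1$ and $W_1=M_1$. Write elements of $\wh K$ as $\sum_{g\in K_2}x_gg$ with $x_g\in RK_1$, and choose an $R$-linear surjection $\lambda\colon M_1\to R$. The rule $(\sum x_gg)\otimes y\mapsto\sum\lambda(x_gy)g$ defines a surjection $\wh K\otimes_{RK_1}M_1\to\wh K_2$ of right $\wh K_2$-modules. Thus $W$ maps onto $W_2$.

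(iv) Clearly $W$ is finitely generated. Each $W_i$ has a quotient $\wh K_i/\mathfrak m_i$, where $\mathfrak m_i$ is a maximal left ideal. So $W$ maps onto $\wh K/(\wh K\mathfrak m_1+\wh K\mathfrak m_2)$. No element $1-u$, with $u$ supported on $\{\chi>0\}$, lies in $\mathfrak m_i$. Since $R$ is a field, there is therefore an $R$-linear map $f_i\colon\wh K_i\to R$ with $f_i(1)=1$ which vanishes on $\mathfrak m_i$ and on all such $u$. Define $f\colon\wh K\to R$ by
$$f\Big(\sum r_{g_1,g_2}\,g_1g_2\Big)=\sum r_{g_1,g_2}\,f_1(g_1)f_2(g_2).$$
The sum is finite, because its non-zero terms have $\chi(g_1g_2)\le0$. For $y=\sum r_{g_1,g_2}g_1g_2$ and $z\in\mathfrak m_1$, the same finiteness lets us rearrange to obtain
$$f(yz)=\sum r_{g_1,g_2}f_1(g_1z)f_2(g_2)=0.$$
Likewise $f$ vanishes on $\wh K\mathfrak m_2$. As $f(1)=1$, we conclude that $W\ne0$.
\end{proof}

\subsection{A second resolution}
Let $G$ and $\chi$ be as in Theorem D. We enlarge the complex $C$ in the directions of the living vertices. For a clique $\tau$ and a subset $\mu\subseteq\tau_+$, put
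$$J(\mu,\tau)=J_{\tau_0}\Big/\sum_{v\in\mu}J_{\tau_0\cup\{v\}}\ \cong\ RB\otimes_{RA_{\tau_0\cup\mu}}I_{\tau_0},$$
where $A_\mu$ acts trivially on $I_{\tau_0}$. Let $E$ be the direct sum of the modules $J(\mu,\tau)\otimes O_\tau\otimes O_\mu$, placed in degree $|\tau|-|\mu|$. It carries two operators, each of which acts on the coefficients $J(\mu,\tau)$ by the natural maps:
\begin{itemize}
\item $\partial$ is the part of the boundary operator on $O_\tau$ that deletes vertices of $\tau\setminus\mu$;
\item $\delta$ is exterior multiplication on $O_\mu$ by the sum of the vertices of $\tau_+\setminus\mu$.
\end{itemize}
These operators are $G$-equivariant, square to zero and commute. So $\partial+(-1)^{|\tau|}\delta$ makes $E$ a complex of $RG$-modules.

The inclusions $J_\tau\subseteq J_{\tau_0}=J(\emptyset,\tau)$ define a chain map $C\to E$. By Lemma \ref{basis}, $J(\mu,\tau)$ has as basis the $e_b$ with $\tau_0\subseteq\last(b)$ and $\mu\cap\last(b)=\emptyset$. For fixed $\tau$ and $b$, the resulting $\delta$-complex is the augmented cochain complex of the simplex on $\tau_+\setminus\last(b)$. It is exact unless $\tau\subseteq\last(b)$. Hence the $\delta$-homology at $\tau$ is $J_\tau\otimes O_\tau$. Filtering by $|\tau|$, we see that $C\to E$ is a quasi-isomorphism. In particular $\dep(G,R)=\dep(G,E)$.

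For $p\in\Z$, let $E^p$ be the subcomplex formed by the pairs $(\mu,\tau)$ with $|\tau_0|-|\mu|\le p$. In $E^p/E^{p-1}$ the differential only deletes living vertices of $\tau\setminus\mu$, so it does not change the clique $\sigma=\tau_0\cup\mu$. Thus
$$E^p/E^{p-1}\cong\bigoplus_\sigma RG\otimes_{RG_\sigma}M_\sigma,\qquad M_\sigma=I_{\sigma_0}\otimes S_\sigma\otimes O_\sigma\otimes O_{\sigma_+}.$$
Here $\sigma$ runs over orbit representatives with $|\sigma_0|-|\sigma_+|=p$, the degrees in $M_\sigma$ are those of $S_\sigma$ raised by $|\sigma_0|$, and $A_{\sigma_+}$ acts trivially. Passing to the finite index subgroup $A_\sigma\times P_\sigma$ and using Lemma \ref{depth}(i) and (iii), we obtain
$$\dep(G,RG\otimes_{RG_\sigma}M_\sigma)=\dep(G_\sigma,M_\sigma)=|\sigma_0|+\dep(A_{\sigma_+}\times P_\sigma,S_\sigma).$$
Let $m$ be the minimum of these numbers over all cliques.

\subsection{Proof of Theorem D}

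\begin{proof}[Proof that $\dep(G,R)\ge m$]
The summands of $E$ in the orbit of a pair $(\mu,\tau)$ form a module induced from a finite extension of $A_\mu\times A_{\tau_0}\times P_\tau$. The factor $A_\mu$ acts trivially on the module being induced. By Lemma \ref{depth}(i) and (ii), the induced module has depth at least $|\mu|$. So for $q\ge0$ every term of $E^{-q}$ has depth at least $q$, and hence so does the complex $E^{-q}$.

Now take any finite $q\le m$. Every quotient $E^p/E^{p-1}$ has depth at least $q$, so the long exact sequences give $\dep(G,E^p)\ge q$ for all $p$. It follows that every $E^p$, and their union $E$, has depth at least $m$.
\end{proof}

\begin{proof}[Proof that $\dep(G,R)\le m$]
We may suppose that $m$ is finite. Choose $\sigma$ attaining the minimum, and let $p=|\sigma_0|-|\sigma_+|$. Choose $0\ne\xi\in\tor_m^{RG_\sigma}(\wh G_\sigma,M_\sigma)$. Since $E^{p-1}$ has depth at least $m$, the image of $\xi$ in $\tor_m^{RG}(\wh G,E^p/E^{p-1})$ lifts to a class $\xi'\in\tor_m^{RG}(\wh G,E^p)$. We show that $\xi'$ has non-zero image in $\tor_m^{RG}(\wh G,E)$, using a variant of the map $\varphi$ from the proof of Theorem C.

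Let $T=\{t^r:r\in\mathbb R\}$ be a multiplicative copy of $\mathbb R$. Put $K=G_\sigma\times T$, and extend $\chi$ from $G_\sigma$ to $K$ by $\chi(t^r)=r$. The homomorphism
$$\pi\colon N_\sigma\to K,\qquad\pi(g)=\rho_\sigma(g)\,t^{\chi(g)-\chi(\rho_\sigma(g))},$$
preserves $\chi$, is the identity on $G_\sigma$, and kills $A_u$ for every dead vertex $u\notin\sigma$.

Call a pair $(\mu,\tau)$ \emph{relevant} if $\mu\subseteq\sigma\subseteq\tau$ and $\tau_0=\sigma_0$. Let $Q$ be the $RK$-complex with one summand
$$RT\otimes I_{\sigma_0}\otimes R[A_{\sigma_+}/A_\mu]\otimes O_\tau\otimes O_\mu$$
for each relevant pair. Its differential is given by the same formula as that of $E$, with the irrelevant terms discarded. Define $\psi\colon E\to Q$ by applying $\pi$ to the coefficients on relevant summands, and by zero on the others. It is $N_\sigma$-equivariant, with $N_\sigma$ acting on $Q$ through $\pi$. It is also a chain map. Indeed, the differential leads from an irrelevant pair to a relevant one only by deleting a dead vertex $u\notin\sigma$ from $\tau$, and then $\pi(J_{\tau_0})=0$. A clique $\tau$ contains only finitely many translates of $\sigma$. Hence
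$$\beta(x)=\sum_{gN_\sigma\in G/N_\sigma}g\otimes\psi(g^{-1}x)$$
defines a chain map $E\to RG\otimes_{RN_\sigma}Q$ over $RG$.

The relevant pairs with $\mu=\sigma_+$ span a subcomplex $Q_0=RT\otimes M_\sigma=RK\otimes_{RG_\sigma}M_\sigma$. Every relevant pair has $|\tau_0|-|\mu|\ge p$, with equality only if $\mu=\sigma_+$. So $\beta$ kills $E^{p-1}$ and induces a map $E^p/E^{p-1}\to RG\otimes_{RN_\sigma}Q_0$. On $M_\sigma$ this map is $x\mapsto1\otimes(1\otimes x)$.

Restriction of formal sums from $G$ to $N_\sigma$, followed by $\pi$, gives a map $\wh G\to\wh K$ of right $RN_\sigma$-modules. For any $RK$-complex $X$ it induces a natural map
$$\theta\colon\tor^{RG}_m(\wh G,RG\otimes_{RN_\sigma}X)=\tor_m^{RN_\sigma}(\wh G,X)\to\tor_m^{RK}(\wh K,X).$$
For $X=Q_0$, the class $\theta\beta_*(\xi')$ is the image of $\xi$ under the injection of Lemma \ref{depth}(i) for $G_\sigma\le K$. It is therefore non-zero. By naturality, it remains only to prove that
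$$\tor_m^{RK}(\wh K,Q_0)\to\tor_m^{RK}(\wh K,Q)$$
is injective.

For this we may replace $K$ by its finite index subgroup $A_\sigma\times P_\sigma\times T$. Write $\sigma_+=\{v_1,\dots,v_r\}$. Let $Q_i$ be the subcomplex spanned by the relevant pairs with $\mu\supseteq\{v_{i+1},\dots,v_r\}$, so that $Q_r=Q$. Then $A_{v_i}$ acts trivially on $Q_{i-1}$. Up to signs, $Q_i$ is the mapping cone of the augmentation
$$\varepsilon\colon RA_{v_i}\otimes Q_{i-1}\to Q_{i-1}.$$
Write $K=A_{v_i}\times K'$ and choose $a\in A_{v_i}$ with $\chi(a)\ne0$. Let $\gamma$ be the endomorphism $x\otimes y\mapsto x(a-1)\otimes y$ of $RA_{v_i}\otimes Q_{i-1}$. On
$$\tor_*^{RK}(\wh K,RA_{v_i}\otimes Q_{i-1})=\tor_*^{RK'}(\wh K,Q_{i-1})$$
it acts through right multiplication on $\wh K$ by the unit $a-1$, and so as an automorphism. Since $\varepsilon\gamma=0$, the map $\varepsilon$ induces zero. Thus each inclusion $Q_{i-1}\subseteq Q_i$ is injective on $\tor^{RK}_*(\wh K,-)$, as required.
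\end{proof}

\begin{proof}[Proof of the statement over a field]
If \eqref{sigma} holds for all $\sigma$, then $\dep(G,R)>n$ by the formula just proved and Lemma \ref{depth}(ii).

Suppose that \eqref{sigma} fails for $\sigma$. Then $\dep(A_v,R)\le n$ for each $v\in\sigma_+$, and $\dep(P_\sigma,S_\sigma)\le n-|\sigma|$. By Theorem B, $A$ is of type $\FP_n(R)$. Also, for $j\le n-|\sigma|$, there are finitely many $P_\sigma$-orbits of $(|\sigma|+j)$-cliques containing $\sigma$, and their stabilizers are of type $\FP_{n-|\sigma|-j}(R)$. So the degree $j$ term of $S_\sigma$ is of type $\FP_{n-|\sigma|-j}$ over $RP_\sigma$. Assembling resolutions of these terms by successive mapping cones gives a free resolution of $S_\sigma$ that is finitely generated in degrees at most $n-|\sigma|$.

In a non-negative complex of projectives that is exact below degree $d$, the $d$-cycles form a direct summand of the degree $d$ term. Hence the leading modules of $(P_\sigma,S_\sigma)$ and of the $(A_v,R)$, for $v\in\sigma_+$, are all finitely generated. Repeated use of Lemma \ref{depth}(iv) shows that the left side of \eqref{sigma} equals $|\sigma_0|+\dep(A_{\sigma_+}\times P_\sigma,S_\sigma)$. Therefore $\dep(G,R)\le n$.
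\end{proof}

\section{Closing Remarks}

Condition (iii) of Theorems A and B does not involve $A$. This gives the first application announced in the introduction.

\subsection{Corollary}\label{independent}
{\itshape For $A\ne1$, the group $A\gw_\Gamma H$ is of type $\FFF_n$, or of type $\FP_n(R)$, if and only if both $A$ and $\Z\gw_\Gamma H$ are.}

\medskip
For complete graphs, we recover Theorems A and B of \cite{BCK} with the hypothesis on the abelianization removed.

\subsection{Corollary}
{\itshape Let $A\ne1$ and $\Omega\neq\emptyset$. Then $A\wreath_\Omega H$ is of type $\FP_n(R)$ if and only if $A$ and $H$ are of type $\FP_n(R)$ and, for $1\le k\le n$, the action of $H$ on $\Omega^k$ has finitely many orbits and stabilizers of type $\FP_{n-k}(R)$. The criterion for type $\FFF_n$ is obtained by taking $R=\Z$ and requiring $A$ and $H$ to be of type $\FFF_n$.}

\medskip
The next statement was proved in \cite{FKLZ} for infinite $A$, with $\FFF_\infty$ in place of $\FP_\infty(\Q)$, or with $\FP_\infty(\Z)$ when $\Gamma$ is complete. Given Corollary \ref{independent}, their argument carries over.

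\subsection{Corollary}
{\itshape If $H$ belongs to $\hf$, the flag complex $L$ is infinite-dimensional and $A\ne1$, then $A\gw_\Gamma H$ is not of type $\FP_\infty(\Q)$.}

\begin{proof}
Otherwise $G'=\Z\gw_\Gamma H$ is of type $\FP_\infty(\Q)$, and in particular $\Gamma$ is countable. The base of $G'$ is then a countable directed union of groups of finite cohomological dimension. The class $\hf$ is closed under such unions and under extensions \cite{Kropholler}, so it contains $G'$. An $\hf$-group of type $\FP_\infty(\Q)$ has finite cohomological dimension over $\Q$ \cite{Kropholler,CK}. But $G'$ contains $\Z^k$ for every $k$.
\end{proof}

\subsection{Special cases of Theorem D}
If $\chi(B)=0$, then over any $R$ the formula reads
$$\dep(G,R)=\min_\sigma\big(|\sigma|+\dep(P_\sigma,R)\big).$$
Such characters were treated in \cite{BCK} for wreath products in which $A$ has infinite abelianization. If $H=1$, $A=\Z$ and $\Gamma$ is finite, only dead cliques contribute, and we recover the homological part of the theorem of Meier, Meinert and VanWyk \cite{MMV}, whose terminology we have borrowed. See \cite{AEM,Escartin} for recent work on other graph products.

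When $\Gamma$ is complete, $S_\sigma$ is exact unless $\sigma$ contains every living vertex, in which case $S_\sigma=R$. This gives the following description, which extends results of Mendon\c ca \cite{Mendonca} in low dimensions and of Kochloukova and Mendon\c ca \cite{KoMe} for characters with more than $n$ living vertices.

\subsection{Corollary}
{\itshape Let $R$ be a field, and let $G=A\wreath_\Omega H$ be of type $\FP_n(R)$, with $A\ne1$. Let $\chi\ne0$ have living set $\Omega_+$. Then $\chi\in\Sigma^n(G;R)$ if and only if every finite set $\sigma$ with $\Omega_+\subseteq\sigma\subseteq\Omega$ satisfies
$$|\sigma\setminus\Omega_+|+\sum_{v\in\Omega_+}\dep(A_v,R)+\dep(P_\sigma,R)>n.$$}

The restriction to fields in \eqref{sigma} cannot be dropped. When $\Gamma$ is a single vertex, that criterion is the product formula for $A\times H$, which Sch\"utz \cite{Schutz} showed to be false over $\Z$. We have not determined the homotopical $\Sigma$-invariants.

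\end{document}
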